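\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Hol}{\mathcal O}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Linear convexity and holomorphic contractibility]
{Strongly linearly convex domains that are not holomorphically contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32F17, 32H02; Secondary 32F45, 32M25}
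\keywords{Strongly linearly convex domains, $\C$-convexity, holomorphic contractibility, semicomplete vector fields}

\begin{abstract}
We show that in every dimension $n>1$ there are smoothly bounded strongly linearly convex domains whose identity map is isolated among all holomorphic self-maps. They can be obtained by changing any given smooth strongly linearly convex domain, for instance the ball, in an arbitrarily small neighborhood of one boundary point, and the property survives all $C^0$-small perturbations. Thus neither $\C$-convexity nor the validity of Lempert's theorem implies holomorphic contractibility, or the existence of a starlike model, even up to exhaustion. The obstruction is already carried by a compact bordered Riemann surface in the domain.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A domain in $\C^n$ is \emph{$\C$-convex} if its nonempty intersections with complex lines are connected and simply connected. It is \emph{holomorphically contractible} if its identity map can be joined to a constant by a path of holomorphic self-maps, continuous for the compact-open topology. For $n=1$ the first property implies the second, by the Riemann mapping theorem. In this paper we decide whether this remains true for $n>1$. It does not, even for the most regular $\C$-convex domains, the strongly linearly convex ones.

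There are two reasons for asking the question. The first is the problem of how far $\C$-convexity is from convexity, up to biholomorphisms. Lempert's theory of complex geodesics, including the equality of the Carath\'eodory distance and the Lempert function, holds on strongly linearly convex domains just as on strongly convex ones \cite{L81,L84,KW}; see \cite{NZ,Pat} for recent work on this class. Znamenski\u{\i} asked whether every bounded $\C$-convex domain is biholomorphic to a convex one. The symmetrized bidisc is a counterexample \cite{Cos,Edi,NPZ}, and Pflug and Zwonek \cite{PZ} derived from it strongly linearly convex domains that cannot be exhausted by domains biholomorphic to convex ones. All these examples, however, are invariant under $(z_1,z_2)\mapsto(tz_1,t^2z_2)$ for $0\le t\le1$. They leave open whether a $\C$-convex domain always has a starlike or quasi-balanced model, or at least some holomorphic contraction.

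The second reason is that such contractions are a basic tool. They provide the isotopies in the Anders\'en--Lempert theorem on starlike domains \cite{AL} and in its extensions to spirallike domains (see \cite{For}). They are also the simplest examples in the theory of one-parameter semigroups, which on strongly convex domains is closely tied to complex geodesics \cite{BCD}.

To state the results, let $\Omega\subset\C^n$ be a bounded domain with $C^\infty$-smooth boundary and defining function $\rho$. \emph{From now on we assume that $n>1$.} Given $0<\beta\le1$, we call $\Omega$ \emph{$\beta$-pinched} if
\begin{equation}\label{eq:pinched}
 \bigg|\sum_{j,k=1}^n\frac{\partial^2\rho}{\partial z_j\partial z_k}(p)v_jv_k\bigg|
 <\beta\sum_{j,k=1}^n\frac{\partial^2\rho}{\partial z_j\partial\bar z_k}(p)v_j\bar v_k
\end{equation}
for all $p\in\partial\Omega$ and all nonzero complex tangent vectors $v$ at $p$. By a \emph{strongly linearly convex} domain we mean a $1$-pinched one, so boundedness and smoothness are part of the definition. The ball is $\beta$-pinched for every $\beta$. A holomorphic vector field on a domain is \emph{semicomplete} if all its trajectories exist in the domain for all times $t\ge0$. These fields are the generators of the continuous one-parameter semigroups of holomorphic self-maps.

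Our main result is the following.

\begin{thmx}\label{thm:A}
Let $0<\beta\le1$, let $\Omega_0\subset\C^n$ be a $\beta$-pinched domain, and let $W$ be a neighborhood of a point of $\partial\Omega_0$. Then there is a $\beta$-pinched domain $\Omega$ with $\Omega\setminus W=\Omega_0\setminus W$ on which every semicomplete holomorphic vector field vanishes identically.
\end{thmx}

An iteration argument going back to H.~Cartan turns this infinitesimal statement into a stable statement about self-maps. We write $\Hol(X,Y)$ for the space of holomorphic maps from $X$ to $Y$, with the compact-open topology.

\begin{thmx}\label{thm:B}
Let $\Omega$ be a strongly linearly convex domain without nonzero semicomplete holomorphic vector fields. Then there are a compact set $K\subset\Omega$ and a neighborhood $U$ of $\overline\Omega$ such that the identity is an isolated point of $\Hol(G,G)$ for every domain $G$ with $K\subset G\subset U$. In particular, $\Omega$ is not holomorphically contractible, nor is it the union of an increasing sequence of holomorphically contractible domains.
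\end{thmx}

Holomorphic contractibility is a biholomorphic invariant and passes to holomorphic retracts. Hence no domain $G$ as in Theorem \ref{thm:B} is biholomorphic to a holomorphic retract of a starlike or quasi-balanced domain of any dimension. Approximating $\rho$ by a polynomial, we obtain $\beta$-pinched examples with real-analytic boundary.

The two theorems also show that the phenomenon is typical. In the topology defined by the conditions $K\subset G\subset U$, the domains with isolated identity contain an open dense subset of the class of strongly linearly convex domains. Density fails in the $C^1$ topology, because $C^1$-small perturbations of the ball are starlike.

Topologically contractible Stein examples that are not holomorphically contractible go back to Hirschowitz \cite{Hir} and to Za\u{\i}denberg and Lin \cite{ZL}, who treated bounded domains of holomorphy. As far as we know, no $\C$-convex example was available, and none on which Lempert's theorem was known to hold. We have not seen the question for $\C$-convex domains posed in print. Theorems \ref{thm:A} and \ref{thm:B} strengthen the conclusion of Pflug and Zwonek, replacing ``biholomorphic to a convex domain'' by the much weaker ``holomorphically contractible'', and a special family by an open dense set.

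A holomorphic disc can be shrunk to a point in any domain, and in a convex domain every holomorphic map can. In our examples this fails already for maps from Riemann surfaces.

\begin{thmx}\label{thm:C}
Let $\Omega$ be as in Theorem \ref{thm:B}. Then $\Omega$ contains a compact connected smooth complex curve $S$ with smooth boundary such that the inclusion of its interior $S^\circ$ cannot be joined to a constant by a path in $\Hol(S^\circ,\Omega)$.
\end{thmx}

We do not know whether the conclusion of the Anders\'en--Lempert theorem holds on these domains.

The proof of Theorem \ref{thm:A} is based on a variant of Lempert's pairs consisting of a complex geodesic and its dual map. We use annuli attached to $\partial\Omega$ along one boundary circle, together with a holomorphic extension of the conormal. Each such pair defines a linear functional $\Lambda$ with $\re\Lambda\le0$ on semicomplete fields. By corrugating $\partial\Omega$ in a thin tube, we replace the circle by two double helices whose functionals are close to $(1\pm2i\varepsilon)\Lambda$. The essential point is that $\varepsilon$ depends only on $n$ and $\beta$. We repeat this on smaller and smaller scales, in the manner of Nash's corrugations \cite{Nash}, until $\Lambda$ has been turned through a full circle. This forces $\Lambda$ to be almost zero on semicomplete fields.

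Section \ref{sec:pre} contains the background material and the inequality $\re\Lambda\le0$. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}. Two lemmas on self-maps close to the identity are needed with the domain allowed to vary. Their proofs follow classical lines and are given in Appendix \ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

We write $\T$ for the unit circle, $\|\cdot\|_K$ for the supremum norm on $K$, and $D^2$ for the real Hessian. Vector fields on domains of $\C^n$ are identified with maps into $\C^n$. Closed balls have positive radius.

\subsection{Strong linear convexity}
A real quadratic form on a complex vector space is uniquely a sum $A+\re B$, with $A$ Hermitian and $B$ complex quadratic. Let $\mathcal P_\beta$ be the set of forms on $\C^{n-1}$ such that $|B(b)|<\beta A(b)$ for all $b\ne0$. It is an open convex cone, it contains $|b|^2$, and it is invariant under complex linear isomorphisms. Condition \eqref{eq:pinched} says that the restriction of $D^2\rho(p)$ to the complex tangent space belongs to $\mathcal P_\beta$. This does not depend on the choice of a local defining function.

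We use one known fact: \emph{if $\Omega$ is strongly linearly convex and $p\in\partial\Omega$, then the complex tangent hyperplane at $p$ meets $\overline\Omega$ only at $p$}. See \cite[Proposition 2.5.9 and Remark 2.5.11]{APS} or \cite[Lemma 2.2]{Pat}.

\begin{lemma}\label{lem:support}
Let $\Omega$ be strongly linearly convex, and put $\ell_p(q)=\partial\rho(p)(q-p)$. There is $C>0$ such that
\begin{equation}\label{eq:support}
 \re\ell_p(q)\le C|\ell_p(q)|^2,\qquad p\in\partial\Omega,\ q\in\overline\Omega.
\end{equation}
Moreover, a nonconstant holomorphic map from a domain into $\overline\Omega$ takes its values in $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:pinched} and compactness, $D^2\rho(p)(h,h)\ge c|h|^2-C'|\partial\rho(p)h|^2$ for all $p\in\partial\Omega$ and $h\in\C^n$, with constants $c,C'>0$. Since
\[
 0\ge\rho(q)=2\re\ell_p(q)+\tfrac12D^2\rho(p)(q-p,q-p)+O(|q-p|^3),
\]
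inequality \eqref{eq:support} holds when $|q-p|$ is small. For the remaining pairs $|\ell_p(q)|$ has a positive lower bound, so it holds after increasing $C$.

If a complex number $\ell$ satisfies $\re\ell\le C|\ell|^2$, then
\begin{equation}\label{eq:mobius}
 1-2C\ell\ne0\qquad\text{and}\qquad
 \re\frac{\ell}{1-2C\ell}\le-\frac{C|\ell|^2}{|1-2C\ell|^2}.
\end{equation}
Thus $\ell_p/(1-2C\ell_p)$ is holomorphic near $\overline\Omega$, vanishes at $p$, and has negative real part on $\overline\Omega\setminus\{p\}$. The last assertion follows from the maximum principle.
\end{proof}

\subsection{Self-maps close to the identity}
The next two lemmas are proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:cartan}
Let $D\subset B(0,R)$ be a domain, $K_0\subset D$ a closed ball, and $K\subset D$ a compact set. There is a constant $C=C(D,K_0,K,R)$ such that, for every domain $G$ with $D\subset G\subset B(0,R)$,
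\[
 \|f-\id\|_K\le C\|f-\id\|_{K_0}\qquad\text{and}\qquad \|V\|_K\le C\|V\|_{K_0}
\]
for all $f\in\Hol(G,G)$ and all semicomplete holomorphic vector fields $V$ on $G$.
\end{lemma}

For domains $G_k$ we write $G_k\to\Omega$ if, for every compact $K\subset\Omega$ and every neighborhood $U$ of $\overline\Omega$, we have $K\subset G_k\subset U$ for all large $k$.

\begin{lemma}\label{lem:limit}
Let $\Omega$ be strongly linearly convex, and let $G_k\to\Omega$, $f_k\in\Hol(G_k,G_k)$ and $0<\varepsilon_k\to0$. If $(f_k-\id)/\varepsilon_k\to V$ locally uniformly on $\Omega$, then $V$ is semicomplete on $\Omega$.
\end{lemma}

\subsection{Collars and their functionals}
Let $\Omega$ be strongly linearly convex.

\begin{definition}\label{def:collar}
A \emph{collar} of $\Omega$ is a triple $c=(\varphi,\nu,s)$, where $0<s<1$ and $\varphi$, $\nu$ are holomorphic near $\{s\le|\zeta|\le1\}$, with values in $\C^n$ and $(\C^n)^*$ respectively, such that
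\begin{enumerate}[label={\rm(\roman*)},leftmargin=2.2pc]
\item $\varphi$ maps $\T$ injectively into $\partial\Omega$, and maps $\{s\le|\zeta|<1\}$ into $\Omega$;
\item $\nu(\zeta)$ is a positive multiple of $\partial\rho(\varphi(\zeta))$ for every $\zeta\in\T$;
\item the holomorphic function $m(\zeta):=\nu(\zeta)\big(\zeta\varphi'(\zeta)\big)$ is positive on $\T$.
\end{enumerate}
We call $\varphi(\T)$ the \emph{edge} of $c$. For a vector field $V$ holomorphic near $\varphi(s\T)$ we set
\[
 \Lambda_c(V)=\frac1{2\pi i}\int_{|\zeta|=s}\nu(\zeta)\big(V(\varphi(\zeta))\big)\,\frac{d\zeta}{\zeta}.
\]
A \emph{system} is a finite family $\mathcal C$ of collars with pairwise disjoint edges. A \emph{positive functional} of $\mathcal C$ is a linear combination of the $\Lambda_c$, $c\in\mathcal C$, with nonnegative coefficients.
\end{definition}

For a complex geodesic of a strongly convex domain, the counterpart of the next statement is the fact that semicomplete fields project to semicomplete fields on the disc \cite{BCD}. No extremality is needed here.

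\begin{proposition}\label{prop:positive}
If $c$ is a collar of $\Omega$ and $V$ is semicomplete on $\Omega$, then $\re\Lambda_c(V)\le0$.
\end{proposition}

\begin{proof}
Put $\ell(\zeta,q)=\nu(\zeta)(q-\varphi(\zeta))$. By (ii) and Lemma \ref{lem:support}, we have $\re\ell\le C|\ell|^2$ on $\T\times\overline\Omega$ for some $C>0$. By \eqref{eq:mobius}, the function $F=\ell/(1-2C\ell)$ is holomorphic near $\{s'\le|\zeta|\le1\}\times\overline\Omega$ for some $s'\in(s,1)$, and $\re F\le0$ on $\T\times\overline\Omega$. Hence $\re F(\zeta,q)\le C'(1-|\zeta|)$, uniformly in $q\in\overline\Omega$.

Let $f_t$ be the flow of $V$. The function $\zeta\mapsto F(\zeta,f_t(\varphi(\zeta)))$ is holomorphic for $s'\le|\zeta|<1$, so its mean over a circle centered at $0$ does not depend on the radius. Letting the radius tend to $1$, we see that this mean has nonpositive real part. On the circle $|\zeta|=s'$ we have, uniformly,
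\[
 F\big(\zeta,f_t(\varphi(\zeta))\big)=t\,\nu(\zeta)\big(V(\varphi(\zeta))\big)+O(t^2)\qquad(t\to0^+).
\]
Divide by $t$, let $t\to0$, and move the contour to $|\zeta|=s$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

The number $\beta\in(0,1]$ is fixed throughout this section.

\subsection{Coordinates along an edge}\label{sub:coord}
Let $c=(\varphi,\nu,s)$ be a collar of a $\beta$-pinched domain $\Omega$. We use coordinates that are affine on the complex tangent hyperplanes along the edge. Along a complex geodesic such coordinates were introduced by Lempert \cite{L81,L84}; see \cite[Appendix A]{Wang} for a detailed account.

Holomorphic vector bundles over an annulus are trivial. So there are linear isomorphisms $E(w)\colon\C^{n-1}\to\ker\nu(w)$ depending holomorphically on $w$ near $\T$. Put
\[
 \Phi(w,z)=\varphi(w)+E(w)z,\qquad w=e^{u+it},\quad z\in\C^{n-1}.
\]
By (i) and (iii), $\Phi$ is biholomorphic near $\T\times\{0\}$. By (ii) and (iii), the differential of $\rho\circ\Phi$ along $\T\times\{0\}$ is a positive multiple of $du$. Choose first $a>0$ and then $d>0$ small, with $e^{-2a}>s$, and let
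\[
 T=\{(w,z):|u|<2a,\ |z|<2d\}.
\]
Then $\Phi$ is biholomorphic near $\overline T$, and the implicit function theorem gives
\[
 \Omega\cap\Phi(T)=\Phi\big(\{(w,z)\in T:u+\psi(t,z)<0\}\big),
\]
where $\psi$ is smooth, $2\pi$-periodic in $t$, and satisfies $|\psi|<a$, $\psi(t,0)=0$ and $\nabla\psi(t,0)=0$. Here and below $\nabla$ and $D_z^2$ are the real gradient and Hessian with respect to $z$ alone.

Suppose that $\chi(t,z)$ is smooth and $2\pi$-periodic in $t$, that $|\chi|<a$, and that $\chi=\psi$ for $|z|\ge d$. Let $\Omega[\chi]$ be the set that equals $\Omega$ outside $\Phi(T)$ and is given by $u+\chi<0$ inside $\Phi(T)$. It is a smoothly bounded domain, being the image of $\Omega$ under a diffeomorphism that only changes the coordinate $u$ in a compact part of $T$.

\begin{lemma}\label{lem:hessian}
There is a constant $C_\Phi$, independent of $\chi$, with the following property. Let $\tilde\rho=(u+\chi)\circ\Phi^{-1}$, and consider a point of $\partial\Omega[\chi]\cap\Phi(T)$ at which $|\nabla\chi|\le1$ and $|\chi_t|\le1$. Then there is a complex linear isomorphism $b\mapsto v$ from $\C^{n-1}$ onto the complex tangent space at this point such that
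\[
 \big|D^2\tilde\rho(v,v)-D_z^2\chi(b,b)\big|\le
 \Big(2|\nabla\chi|\,|\nabla\chi_t|+|\nabla\chi|^2|\chi_{tt}|+C_\Phi|\nabla\chi|\Big)|b|^2 .
\]
\end{lemma}

\begin{proof}
Regard $\Phi$ as a function of the local holomorphic coordinates $(u+it,z)$. In these coordinates a vector $\xi=(x,b)\in\C\times\C^{n-1}$ is complex tangent to $\{u+\chi=0\}$ if and only if
\[
 (1-i\chi_t)\,x+2\sum_j\chi_{z_j}b_j=0 .
\]
This determines $x$ as a complex linear function of $b$, with $|x|\le|\nabla\chi|\,|b|$. Put $v=d\Phi(\xi)$. By the chain rule,
\[
 D^2\tilde\rho(v,v)+d\tilde\rho\big(D^2\Phi(\xi,\xi)\big)
 =D_z^2\chi(b,b)+2(\im x)\,\nabla\chi_t\cdot b+(\im x)^2\chi_{tt}.
\]
Since $\Phi$ is affine in $z$, we have $D^2\Phi(\xi,\xi)=O(|x|\,|\xi|)$. Also $d\tilde\rho$ is bounded in terms of $\Phi$ alone. The estimate follows.
\end{proof}

Taking $\chi=\psi$ and $z=0$, we see that $D_z^2\psi(t,0)\in\mathcal P_\beta$ for all $t$. A logarithmic cutoff now brings the boundary into a fixed form near the edge. This is what will make the gain in each step independent of the preceding steps.

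\begin{lemma}\label{lem:normal}
For every sufficiently small $\delta>0$ there is a function $\psi^0$, lying between $\psi$ and $|z|^2$, such that $\psi^0=|z|^2$ near $z=0$, $\psi^0=\psi$ for $|z|\ge\delta$, and $\Omega[\psi^0]$ is $\beta$-pinched.
\end{lemma}

\begin{proof}
Fix a smooth function $\theta_0\colon\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Put $\theta(z)=\theta_0\big(\delta\log(|z|/\delta)\big)$, with $\theta(0)=1$, and
\[
 \psi^0=\psi+\theta\cdot(|z|^2-\psi).
\]
We have $|z|\,|\nabla\theta|+|z|^2|D^2_z\theta|=O(\delta)$. The function $|z|^2-\psi$ and its $t$-derivatives are $O(|z|^2)$, and their gradients are $O(|z|)$. So on $|z|\le\delta$ the quantities $\nabla\psi^0$, $\psi^0_t$, $\nabla\psi^0_t$ and $\psi^0_{tt}$ are all $O(\delta)$, and
\[
 D_z^2\psi^0(b,b)=(1-\theta)\,D_z^2\psi(t,0)(b,b)+2\theta|b|^2+O(\delta)|b|^2 .
\]
The sum of the first two terms ranges over a compact subset of the open convex set $\mathcal P_\beta$, and this subset does not depend on $\delta$. Lemma \ref{lem:hessian} completes the proof.
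\end{proof}

\subsection{Turning a functional}
The following is the main step.

\begin{proposition}\label{prop:twist}
There is $\varepsilon\in(0,1/2)$, depending only on $n$ and $\beta$, with the following property. Let $\mathcal C$ be a system of a $\beta$-pinched domain $\Omega$. Then there is a compact set $K\subset\Omega$, containing the curves $\varphi(s\T)$ of the collars of $\mathcal C$, such that the following holds.

For every open neighborhood $N$ of the edges of $\mathcal C$, every finite set $\mathcal F$ of positive functionals of $\mathcal C$ and every $\eta>0$, there are
\begin{enumerate}[label={\rm(\alph*)},leftmargin=2.2pc]
\item a $\beta$-pinched domain $\Omega'$ with $\Omega'\setminus N=\Omega\setminus N$;
\item a system $\mathcal C'$ of $\Omega'$, with edges in $N$ and contours of integration in $K$;
\item for each $\Lambda\in\mathcal F$, positive functionals $\Lambda^+$ and $\Lambda^-$ of $\mathcal C'$ such that
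\[
 \big|\Lambda^\pm(V)-(1\pm2i\varepsilon)\Lambda(V)\big|\le\eta\|V\|_K
\]
for all vector fields $V$ holomorphic near $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
The tubes $\Phi(T)$ of the collars of $\mathcal C$ can be chosen pairwise disjoint. All changes of the domain, and all new collars, will lie in these tubes. By linearity it is therefore enough to treat one collar $c=(\varphi,\nu,s)$ and $\Lambda=\Lambda_c$. With the notation of Subsection \ref{sub:coord}, let
\[
 K=\varphi\big(\{s\le|\zeta|\le e^{-a}\}\big)\cup\Phi\big(\{|w|=e^{-a},\ |z|\le d\}\big).
\]
This is a compact subset of $\Omega$, since $|\psi|<a$.

\medskip
\noindent{\bf Step 1:} \emph{The domain.}
Take $\psi^0$ from Lemma \ref{lem:normal}, with $\delta$ so small that $\Omega[\psi^0]$ agrees with $\Omega$ outside $N$. Fix once and for all a smooth function $\theta_1\colon\C^{n-1}\to[0,1]$, equal to $1$ on $\{|z|\le2\}$ and with compact support in $\{|z|<3\}$. For a large integer $\sigma$ put $r=\sigma^{-1/2}$ and
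\[
 \chi(t,z)=\psi^0(t,z)+\varepsilon\,\theta_1(z/r)\,\im\big(z_1^2e^{-2i\sigma t}\big).
\]
For large $\sigma$ we have $\psi^0=|z|^2$ on $|z|\le3r$. On this set, using $\sigma r^2=1$, we find
\begin{gather*}
 \big|D_z^2\chi(b,b)-2|b|^2\big|\le C_0\varepsilon|b|^2,\qquad |\nabla\chi|\le C_0r,\\
 |\chi_t|\le C_0\varepsilon,\qquad|\nabla\chi_t|\le C_0\varepsilon/r,\qquad|\chi_{tt}|\le C_0\varepsilon/r^2,
\end{gather*}
where $C_0$ depends only on $\theta_1$. If $C_0\varepsilon\le1$ and $C_0r\le1$, Lemma \ref{lem:hessian} gives
\[
 \big|D^2\tilde\rho(v,v)-2|b|^2\big|\le\big((C_0+2C_0^2+C_0^3)\,\varepsilon+C_\Phi C_0r\big)|b|^2 .
\]
Choose $\gamma>0$ such that every quadratic form differing from $2|b|^2$ by at most $2\gamma|b|^2$ belongs to $\mathcal P_\beta$. Then fix $\varepsilon\in(0,1/2)$ with $(C_0+2C_0^2+C_0^3)\varepsilon\le\min\{\gamma,1\}$. This choice depends only on $n$ and $\beta$. For all large $\sigma$ we have $C_\Phi C_0r\le\gamma$, so $\Omega':=\Omega[\chi]$ is $\beta$-pinched. For large $\sigma$ it also agrees with $\Omega$ outside $N$.

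\medskip
\noindent{\bf Step 2:} \emph{The collars.}
Let $e_1=(1,0,\dots,0)\in\C^{n-1}$. For $\omega\in\{1,-1,i,-i\}$ put
\[
 \varphi_\omega(\zeta)=\Phi\big(e^{-r^2}\zeta,\ r\omega\zeta^\sigma e_1\big),\qquad s'=e^{r^2-a}.
\]
For large $\sigma$ we have $s<s'<1$, and $\varphi_\omega$ is holomorphic near $\{s'\le|\zeta|\le1\}$ with values in $\Phi(T)$. Along this annulus we have $t=\arg\zeta$ and $|z|\le r$, and $z_1^2e^{-2i\sigma t}=\omega^2r^2|\zeta|^{2\sigma}$ is real. Therefore
\[
 u+\chi=\log|\zeta|-r^2+r^2|\zeta|^{2\sigma},
\]
which is zero for $|\zeta|=1$ and negative for $|\zeta|<1$. The four maps $\varphi_\omega$ are injective on $\T$, and the curves $\varphi_\omega(\T)$ are pairwise disjoint and lie in $N$ for large $\sigma$. In particular, condition (i) of Definition \ref{def:collar} holds for $\Omega'$.

At the point $\varphi_\omega(\zeta)$ with $\zeta\in\T$ we compute
\[
 \chi_t=-2\varepsilon\omega^2,\qquad
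 \chi_{z_1}=\bar z_1-i\varepsilon z_1e^{-2i\sigma t}=r\bar\omega(1-i\varepsilon\omega^2)\zeta^{-\sigma},
\]
and $\chi_{z_j}=0$ for $j>1$. Let $\nu_\omega(\zeta)$ be the covector at $\varphi_\omega(\zeta)$ given in the coordinates $(w,z)$ by
\begin{equation}\label{eq:nu}
 \nu_\omega(\zeta)=m(\zeta)\Big((1+2i\varepsilon\omega^2)\frac{dw}{w}
 +2r\bar\omega(1-i\varepsilon\omega^2)\zeta^{-\sigma}\,dz_1\Big),
\end{equation}
where $m$ is the function in condition (iii) for $c$. It is holomorphic near $\{s'\le|\zeta|\le1\}$. On $\T$ it equals $2m\,\partial(u+\chi)$, which gives (ii). Moreover,
\[
 \nu_\omega(\zeta)\big(\zeta\varphi_\omega'(\zeta)\big)
 =m(\zeta)\big(1+2i\varepsilon\omega^2+2(1-i\varepsilon\omega^2)\big)=3m(\zeta),
\]
which gives (iii). Thus the four triples $c_\omega=(\varphi_\omega,\nu_\omega,s')$ form a system of $\Omega'$, and $\varphi_\omega(s'\T)\subset K$.

\medskip
\noindent{\bf Step 3:} \emph{The functionals.}
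Let $V$ be holomorphic near $K$. Write it in the coordinates $(w,z)$ as
\begin{equation}\label{eq:XY}
 V=X\,w\frac{\partial}{\partial w}+\sum_{j=1}^{n-1}Y_j\frac{\partial}{\partial z_j}.
\end{equation}
Since $\nu(w)\circ E(w)=0$, Cauchy's theorem gives
\[
 \Lambda_c(V)=\frac1{2\pi i}\int_{|w|=e^{-a}}m(w)X(w,0)\,\frac{dw}{w}.
\]
Set $\zeta=e^{r^2}w$ and $y=r\omega\zeta^\sigma$. On the contour $|w|=e^{-a}$ we have $0<|y|\le r$ and $r\bar\omega\zeta^{-\sigma}=r^2/y$. By \eqref{eq:nu},
\begin{align*}
 \tfrac12\big(\Lambda_{c_\omega}+\Lambda_{c_{-\omega}}\big)(V)
 =\frac1{2\pi i}\int_{|w|=e^{-a}}m(e^{r^2}w)\bigg[&(1+2i\varepsilon\omega^2)\,\frac{X(w,ye_1)+X(w,-ye_1)}2\\
 &+r^2(1-i\varepsilon\omega^2)\,\frac{Y_1(w,ye_1)-Y_1(w,-ye_1)}{y}\bigg]\frac{dw}{w}.
\end{align*}
The factor $r^2/y$ is exponentially large, but pairing the two opposite helices has turned it into $r^2$ times a difference quotient. By Cauchy's estimates in $z$, the functions $X$, $Y_1$ and their $z_1$-derivatives are $O(\|V\|_K)$ on $\{|w|=e^{-a},\ |z|\le d/2\}$. Hence
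\[
 \Big|\tfrac12\big(\Lambda_{c_\omega}+\Lambda_{c_{-\omega}}\big)(V)-(1+2i\varepsilon\omega^2)\Lambda_c(V)\Big|\le Cr\|V\|_K,
\]
with $C$ independent of $\sigma$ and $V$. We take $\omega=1$ to define $\Lambda^+$ and $\omega=i$ to define $\Lambda^-$, and we choose $\sigma$ large.
\end{proof}

\subsection{Iteration}
When Proposition \ref{prop:twist} is applied repeatedly, the errors are measured on compact sets closer and closer to the boundary. For semicomplete fields, Lemma \ref{lem:cartan} brings all of them back to a fixed ball.

\begin{proposition}\label{prop:kill}
Let $\mathcal C$ be a system of a $\beta$-pinched domain $\Omega$, and let $K_0\subset\Omega$ be a closed ball. Let $N$ be a bounded open neighborhood of the edges of $\mathcal C$, and let $\eta>0$. Then there is a $\beta$-pinched domain $\Omega^*$ with $\Omega^*\setminus N=\Omega\setminus N$, containing $K_0$ and the contours of integration of $\mathcal C$, such that
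\[
 |\Lambda_c(V)|\le\eta\|V\|_{K_0}
\]
for all $c\in\mathcal C$ and all semicomplete $V$ on $\Omega^*$.
\end{proposition}

\begin{proof}
Put $\lambda_\pm=1\pm2i\varepsilon=\varrho\,e^{\pm i\alpha}$, so that $\varrho>1$ and $0<\alpha<\pi/4$. Fix an integer $M\ge\pi/\alpha$, a ball $B(0,R)\supset\Omega\cup N$, and a domain $D_0\Subset\Omega$ containing $K_0$. Start with $\Omega^0=\Omega$, $\mathcal C^0=\mathcal C$ and $\mathcal F^0=\{\Lambda_c:c\in\mathcal C\}$.

Let $1\le j\le M$, and suppose that $\Omega^{j-1}$, $\mathcal C^{j-1}$, $\mathcal F^{j-1}$ and $D_{j-1}\Subset\Omega^{j-1}$ have been constructed, with the edges of $\mathcal C^{j-1}$ in $N$. Let $K_j\subset\Omega^{j-1}$ be the compact set that Proposition \ref{prop:twist} assigns to $\mathcal C^{j-1}$. Choose a domain $D_j\Subset\Omega^{j-1}$ containing $K_j\cup\overline{D_{j-1}}$, and let $C_j=C(D_j,K_0,K_j,R)$ be the constant of Lemma \ref{lem:cartan}. Now apply Proposition \ref{prop:twist} with the neighborhood $N\setminus\overline{D_j}$ and the tolerance $\eta/(2MC_j)$. This gives a domain $\Omega^j\Supset D_j$, a system $\mathcal C^j$, and the set $\mathcal F^j=\{\Lambda^\pm:\Lambda\in\mathcal F^{j-1}\}$.

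Put $\Omega^*=\Omega^M$, and let $V$ be semicomplete on $\Omega^*$. Since $D_j\subset\Omega^*\subset B(0,R)$, we have $\|V\|_{K_j}\le C_j\|V\|_{K_0}$. Thus
\[
 |\Lambda^\pm(V)-\lambda_\pm\Lambda(V)|\le\frac{\eta}{2M}\|V\|_{K_0},\qquad\Lambda\in\mathcal F^{j-1},\quad 1\le j\le M.
\]
Let $c\in\mathcal C$ and $0\le k\le M$. Starting from $\Lambda_c$, choose the sign $+$ in $k$ of the steps and the sign $-$ in the others. We arrive at a functional $\tilde\Lambda\in\mathcal F^M$ with
\[
 \big|\tilde\Lambda(V)-\varrho^Me^{i(2k-M)\alpha}\Lambda_c(V)\big|\le\varrho^M\,\frac\eta2\,\|V\|_{K_0}.
\]
Since $\tilde\Lambda$ is a positive functional of a system of $\Omega^*$, Proposition \ref{prop:positive} gives $\re\tilde\Lambda(V)\le0$. Consequently
\[
 \re\big(e^{i(2k-M)\alpha}\Lambda_c(V)\big)\le\frac\eta2\,\|V\|_{K_0},\qquad k=0,\dots,M.
\]
Every point of $[-\pi,\pi]$ lies within $\alpha$ of one of the numbers $(2k-M)\alpha$. So for a suitable $k$ the left-hand side is at least $|\Lambda_c(V)|\cos\alpha\ge|\Lambda_c(V)|/2$.
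\end{proof}

\subsection{Completion of the proof}
We may assume that $W$ is a small open ball centered at a point $p\in\partial\Omega_0$.

We first produce one collar. Approximate the defining function of $\Omega_0$ in the $C^2$ norm on $W$ by a real polynomial vanishing at $p$, and patch the two with a fixed cutoff function supported in $W$. This preserves \eqref{eq:pinched}, so we may assume that $\rho$ is a polynomial near $p$. Let $v\ne0$ be a complex tangent vector at $p$, and let $\mathbf n$ be the outer unit normal. There is a small closed disc centered at $0$ in $\C$ on which, for all small $h>0$, the function
\[
 x\longmapsto\rho(p-h\mathbf n+xv)
\]
is strictly convex, negative at the center and positive on the boundary. The set where it is negative is then a convex domain with real-analytic boundary, on which its gradient does not vanish. A Riemann map $g$ of this domain extends conformally across $\T$. Put $\varphi=p-h\mathbf n+gv$, and let $\nu$ be the holomorphic extension of the real-analytic map $\partial\rho\circ\varphi|_\T$. For $s$ close to $1$, the triple $(\varphi,\nu,s)$ is a collar with edge in $W$. Indeed, on $\T$ the function $2m$ is the radial derivative of $\rho\circ\varphi$, which is positive.

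Choose a tube $\Phi(T)\subset W$ for this collar and apply Lemma \ref{lem:normal}. We obtain a $\beta$-pinched domain $\Omega_1$ that equals $\Omega_0$ outside $W$ and is given by $u+|z|^2<0$ in the part $|z|<\delta_0$ of the tube, where $\delta_0>0$ and $\delta_0^2<a$. Let $\mathcal M$ consist of the functions
\[
 1,\qquad 3+\zeta^l+\zeta^{-l},\qquad 3+i(\zeta^l-\zeta^{-l})\qquad(l\ge1).
\]
They are positive on $\T$ and span the Laurent polynomials. For $b\in\C^{n-1}$ with $|b|<\delta_0$ and $\mu\in\mathcal M$, the formulas
\[
 \zeta\mapsto\Phi\big(e^{-|b|^2}\zeta,\,b\big),\qquad
 \zeta\mapsto\mu(\zeta)\Big(\frac{dw}w+2\sum_j\bar b_j\,dz_j\Big),\qquad s=e^{|b|^2-a}
\]
define a collar $c(b,\mu)$ of $\Omega_1$. Different values of $b$ give disjoint edges. Choose a sequence $(b^{(j)},\mu^{(j)})$ with pairwise distinct $b^{(j)}$ such that, for each $\mu\in\mathcal M$, the set $\{b^{(j)}:\mu^{(j)}=\mu\}$ is dense in $\{|b|<\delta_0\}$. Put $c_j=c(b^{(j)},\mu^{(j)})$.

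Fix a closed ball $K_0\subset\Omega_1$. For each $k$, apply Proposition \ref{prop:kill} to the system $\{c_1,\dots,c_k\}$, with $\eta=1/k$ and
\[
 N=W\cap\{q:\operatorname{dist}(q,\partial\Omega_1)<1/k\}.
\]
We obtain $\beta$-pinched domains $G_k\to\Omega_1$ that equal $\Omega_0$ outside $W$. We claim that one of them has no nonzero semicomplete field.

Otherwise each $G_k$ carries a semicomplete field $V_k$ with $\|V_k\|_{K_0}=1$. By Lemma \ref{lem:cartan} and Montel's theorem, a subsequence converges locally uniformly on $\Omega_1$ to a holomorphic field $V$ with $\|V\|_{K_0}=1$. We have $|\Lambda_{c_j}(V_k)|\le1/k$ for $j\le k$, and so $\Lambda_{c_j}(V)=0$ for all $j$. By continuity in $b$, it follows that $\Lambda_{c(b,\mu)}(V)=0$ for all $|b|<\delta_0$ and $\mu\in\mathcal M$. In the notation \eqref{eq:XY}, this says that all Fourier coefficients of the function
\[
 w\longmapsto X(w,b)+2\sum_j\bar b_jY_j(w,b)
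\]
on the circle $|w|=e^{-a}$ vanish. So this function is zero for every $|b|<\delta_0$. Applying $\partial/\partial\bar b_j$, we get $Y_j(w,b)=0$ for all $j$, and then $X(w,b)=0$. Thus $V$ vanishes on a piece of a real hypersurface in $\Omega_1$, and hence identically. This contradicts $\|V\|_{K_0}=1$ and proves Theorem \ref{thm:A}. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

Fix a closed ball $K_0\subset\Omega$, and suppose that no pair $K$, $U$ has the stated property. Then there are domains $G_k\to\Omega$ containing $K_0$, and maps $f_k\in\Hol(G_k,G_k)$ different from the identity, such that $\varepsilon_k:=\|f_k-\id\|_{K_0}\to0$. By the identity theorem, $\varepsilon_k>0$. By Lemma \ref{lem:cartan}, the maps $(f_k-\id)/\varepsilon_k$ are eventually uniformly bounded on each compact subset of $\Omega$. A subsequence therefore converges to a holomorphic field $V$ with $\|V\|_{K_0}=1$. By Lemma \ref{lem:limit}, $V$ is semicomplete, contrary to the hypothesis.

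If $K\subset G\subset U$, then $\{\id\}$ is open and closed in $\Hol(G,G)$, so $G$ is not holomorphically contractible. This applies to $\Omega$ itself. It also applies to all but finitely many members of any increasing sequence of domains with union $\Omega$. \qed

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

We construct curves in $\Omega$ on which every bounded holomorphic map is close to the restriction of a holomorphic map on $\Omega$.

Fix a closed ball $K_0\subset\Omega$, a continuous function $\theta\ge0$ on $\C^n$ that is positive exactly in the interior of $K_0$, and a point $o\in\Omega$, which we also regard as a constant map. For a set $E\subset\Omega$ and a bounded map $f\colon E\to\C^n$, put
\[
 d_E(f)=\sup_{q\in E}\theta(q)\,|f(q)-q|.
\]
Suppose that holomorphic maps $f_k\colon\Omega\to\overline\Omega$ satisfy $d_\Omega(f_k)\to0$. Then $f_k\to\id$ by Vitali's theorem, so $f_k=\id$ for large $k$ by Lemma \ref{lem:support} and Theorem \ref{thm:B}. We can therefore fix $\delta$ with $0<\delta<d_\Omega(o)$ such that no holomorphic map $f\colon\Omega\to\overline\Omega$ satisfies $d_\Omega(f)=\delta$.

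Below, maps $f_k$ defined on varying sets $E_k$ are said to converge to a map $f$ on $E$ if $f_k(q_k)\to f(q)$ whenever $q_k\in E_k$ and $q_k\to q\in E$ along a subsequence. Suppose in addition that every point of $E$ is a limit of points of $E_k$, and that the sets $E_k\cap K_0$ accumulate only on $E$. Then $d_{E_k}(f_k)\to d_E(f)$.

\medskip
\noindent{\bf Step 1:} \emph{A union of lines.}
Let $\Omega\subset B(0,R)$, and let $A_k$ be the set of points of $k^{-1}(\mathbb Z+i\mathbb Z)$ of modulus at most $R+1$. Let $L_k$ be the union of the complex lines that are parallel to a coordinate axis and pass through a point of $A_k^n$. Choose an exhaustion of $\Omega$ by domains $D_k\Subset\Omega$ containing $K_0$, and put $E_k=L_k\cap D_k$. For large $k$ we have $d_{E_k}(o)>\delta$. We claim that, for large $k$,
\begin{equation}\label{eq:grid}
 d_{E_k}(f)\ne\delta\quad\text{for all continuous }f\colon E_k\to\overline\Omega\text{ holomorphic on each line}.
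\end{equation}

Suppose that maps $f_k$ violate this along a subsequence. Any two points $q,q'\in E_k$ are joined in $L_k$ by a polygonal path of length $O(|q-q'|+1/k)$. By Cauchy's estimates on the lines, every point of $\Omega$ has a neighborhood in which
\[
 |f_k(q)-f_k(q')|\le C\big(|q-q'|+1/k\big)
\]
for all large $k$. By the Arzel\`a--Ascoli argument, a subsequence converges to a continuous map $f\colon\Omega\to\overline\Omega$. Every line parallel to an axis that meets $\Omega$ is a limit of lines of $L_k$. So $f$ is holomorphic in each variable, and hence holomorphic. But $d_\Omega(f)=\delta$, a contradiction.

\medskip
\noindent{\bf Step 2:} \emph{Smoothing.}
Fix such a large $k$ and drop it from the notation. Let $P(x)=\prod_{a\in A}(x-a)$. For $h>0$ consider the closed complex curve
\[
 \Gamma_h=\Big\{\Big(\frac h{\tau-1},\dots,\frac h{\tau-n}\Big):\tau\in(\C\cup\{\infty\})\setminus\{1,\dots,n\}\Big\}\subset\C^n,
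\]
and let $Z_h=\{q\in\C^n:(P(q_1),\dots,P(q_n))\in\Gamma_h\}$. At most one coordinate of a point of $\Gamma_h$ exceeds $2h$ in modulus. Hence $Z_h$ accumulates only on $L$ as $h\to0$.

We show that every $q^0\in L$ has arbitrarily small neighborhoods $O'\subset O$ with the following properties for all small $h$. The curve $Z_h\cap O$ is smooth, its distance from $q^0$ tends to $0$ with $h$, and every holomorphic function $f$ on $Z_h\cap O$ with $|f|\le1$ agrees on $Z_h\cap O'$ with a holomorphic function on $O'$ bounded by $n+1$.

Suppose first that $q^0\notin A^n$, say $P(q^0_1)\ne0$. Near $q^0$ the curve $Z_h$ is given by $\tau=1+h/P(q_1)$ and $P(q_j)=h/(\tau-j)$ for $j>1$. Since $P$ has simple zeros, it is a graph over a disc in the $q_1$-plane, and this graph tends to $L$. We extend $f$ as a function of $q_1$.

Suppose next that $q^0\in A^n$. Then $q^0\in Z_h$, and the functions $x_j=P(q_j)$ are coordinates near $q^0$. Let $O$ and $O'$ be the polydiscs of radii $2b$ and $b/2$ in these coordinates, with $b>0$ small. The curve $Z_h\cap O$ is the Riemann sphere with the discs $|\tau-j|\le h/(2b)$ removed. On $Z_h\cap O'$, Cauchy's formula gives
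\[
 f(\tau)=f(\infty)+\sum_{j=1}^n\frac1{2\pi i}\int_{|\tau'-j|=h/b}\frac{f(\tau')\,d\tau'}{\tau-\tau'}.
\]
The $j$th summand is a holomorphic function of $x_j=h/(\tau-j)$ for $|x_j|<b/2$, and it is bounded there by $1$. This gives the required extension.

By Montel's theorem and a diagonal argument, every sequence of holomorphic maps $Z_h\cap D\to\Omega$ with $h\to0$ now has a subsequence that converges to a continuous map $E\to\overline\Omega$, holomorphic on each line. In view of \eqref{eq:grid}, for all small $h$ we have
\begin{equation}\label{eq:gap}
 d_{Z_h\cap D}(o)>\delta\qquad\text{and}\qquad d_{Z_h\cap D}(f)\ne\delta\quad\text{for all }f\in\Hol(Z_h\cap D,\Omega).
\end{equation}
Fix such an $h$, so small that $Z_h\cap\Omega$ is smooth. Choose a smoothly bounded compact part $\Sigma$ of $Z_h\cap\Omega$ whose interior contains $Z_h\cap\overline D$. It has finitely many components.

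Suppose that the inclusion of the interior of each component could be joined to a constant. Since $\Omega$ is path connected, the inclusion of $\Sigma^\circ$ could then be joined to $o$ in $\Hol(\Sigma^\circ,\Omega)$. Along this path the quantity $d_{Z_h\cap D}$ would vary continuously from $0$ to a value greater than $\delta$, contradicting \eqref{eq:gap}. So some component $S$ of $\Sigma$ has the required property. \qed

\appendix
\section{Self-maps close to the identity on varying domains}\label{sec:app}

The first proof is H.~Cartan's iteration argument \cite{Car}. The second is the usual product formula for semigroups (compare \cite{RS}). We give the details because we need uniformity with respect to the domain.

\begin{proof}[Proof of Lemma \ref{lem:cartan}]
We may assume that $K_0\subset K$. Choose $d>0$ such that the closed $d$-neighborhood $K'$ of $K$ lies in $D$. By Montel's theorem and the identity theorem, there is $\eta>0$ such that every holomorphic map $g\colon D\to B(0,R)$ with $\|g-\id\|_{K_0}\le\eta$ satisfies
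\[
 \|g-\id\|_{K'}\le d\qquad\text{and}\qquad\|g'-I\|_{K'}\le\tfrac12 .
\]
Let $f\in\Hol(G,G)$ and $\epsilon=\|f-\id\|_{K_0}$. We show that $\|f-\id\|_K\le6R\epsilon/\eta$. This is clear if $\epsilon=0$ or $\epsilon>\eta$, so assume that $0<\epsilon\le\eta$. For $q\in K$ the segment $[q,f(q)]$ then lies in $K'$.

Suppose that the iterates satisfy $\|f^j-\id\|_{K_0}\le\eta$ for $0\le j<l$. For these $j$, the vector $f^j(f(q))-f^j(q)$ differs from $f(q)-q$ by at most $\frac12|f(q)-q|$. Summing over $j$, we get
\begin{equation}\label{eq:iterate}
 \frac l2\,|f(q)-q|\le|f^l(q)-q|\le\frac{3l}2\,|f(q)-q|,\qquad q\in K.
\end{equation}
The supposition holds for $l=1$. By \eqref{eq:iterate}, it passes from $l$ to $l+1$ as long as $3l\epsilon/2\le\eta$. So \eqref{eq:iterate} holds for $l=\lfloor2\eta/(3\epsilon)\rfloor+1$, and its left half gives $|f(q)-q|\le4R/l\le6R\epsilon/\eta$.

For a semicomplete field, apply this estimate to the flow $f_t$, divide by $t$, and let $t\to0$.
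\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
Let $\phi_t$ be the local flow of $V$. We have $f_k=\id+\varepsilon_k(V+o(1))$ locally uniformly on $\Omega$. By the convergence of Euler's scheme,
\begin{equation}\label{eq:euler}
 f_k^{\lfloor t/\varepsilon_k\rfloor}(q)\longrightarrow\phi_t(q)
\end{equation}
whenever the trajectory of $q$ exists in $\Omega$ on $[0,t]$. Fix a closed ball $K_0\subset\Omega$ and $t_0>0$ such that all trajectories starting in $K_0$ exist on $[0,t_0]$. For $0\le t\le t_0$, Vitali's theorem shows that the maps in \eqref{eq:euler} converge locally uniformly on all of $\Omega$ to a holomorphic map $g_t\colon\Omega\to\overline\Omega$. Since $g_t=\phi_t$ on $K_0$, Lemma \ref{lem:support} gives $g_t(\Omega)\subset\Omega$. By Vitali's theorem again, $g_t$ depends continuously on $t$.

Thus, for every $q\in\Omega$, the set $\{g_t(q):0\le t\le t_0\}$ is a compact subset of $\Omega$. By \eqref{eq:euler}, it contains the trajectory of $q$ for all $t\le t_0$ for which this trajectory exists. Hence the trajectory exists on all of $[0,t_0]$. As $t_0$ does not depend on $q$, the field $V$ is semicomplete.
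\end{proof}

\end{document}
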